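# Threshold-free antiferromagnetic order and persistent momentum correlations of a Fermi gas in a ring cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a half-filled gas of collisionless spin-1/2 fermions that is Raman-coupled to two modes of a lossy ring cavity. Working at zero temperature and keeping all bands, we prove that the recoil frequency is a sharp boundary for the Zeeman splitting. Up to this value antiferromagnetic order appears at arbitrarily weak pump, and beyond it the onset is discontinuous. When the dispersive lattice is neglected, the threshold-free state is unique and linearly stable at every pump strength. In that case, and for degenerate spin states, we obtain the opposite-spin momentum correlation from the master equation, exactly in the limit of large atom number. Cavity fluctuations change it at leading order. Its mean-field value vanishes at both weak and strong pump, whereas the stationary value tends to a positive constant at weak pump and grows linearly at strong pump.

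## I. Introduction

Degenerate fermions in a pumped resonator can order in a lattice formed by their own scattered light [1]. The Fermi surface shapes this superradiant transition [2–4], which has been observed for density waves [5,6] and recently for spin waves [7]. Current theory treats spin-dependent couplings [8] and pairing [9] at the mean-field level.

Colella *et al.* [10] showed that a Raman-coupled Fermi gas in a ring cavity orders antiferromagnetically. They solved the mean-field equations numerically at $k_BT=0.05\hbar\omega_r$, where $\omega_r$ is the recoil frequency, and found a second-order transition at each Zeeman splitting $\delta$. The threshold rose with $\delta$, which they attributed to a loss of nesting. They also found positive momentum correlations between opposite spins that disappear at strong pump.

Here we treat this model analytically at zero temperature. Nesting turns out to be exact for all $|\delta|\le\omega_r$, and the transition is discontinuous for all $|\delta|>\omega_r$. A convexity argument controls the ordered state at every pump strength. Finally, we go beyond mean-field theory and show that the momentum correlations persist at strong pump.

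Several ingredients have precedents. For spinless fermions, Piazza and Strack [3] found a vanishing threshold at $2k_F=k_c$ and a first-order region near $k_F=k_c$. The robustness of transverse spin-density waves in a magnetic field is familiar from solids [11]. Niedenzu *et al.* [12] found that ring-cavity noise positively correlates two deeply trapped particles. Friction and diffusion of a self-ordered crystal were recently described by treating it as a rigid body [13]. Our formula covers the whole range from a weakly gapped Fermi sea to a deep lattice, including the particle-hole continuum.

Section II sets up the model, and Sec. III gives the self-consistency equations. The phase diagram is stated in Sec. IV A and derived in Secs. IV B and IV C. Section V treats the momentum correlations, and Sec. VI concludes. Technical estimates are in the appendices.

## II. Model

We set $\hbar=k_c=\omega_r=1$. With equal light shifts for the two spins, the Hamiltonian of Ref. [10] is

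$$
H=\sum_{j=1}^N\Big[p^2+\frac{\delta}{2}\tau_z+U_0\mathcal E^\dagger\mathcal E+\eta\,\tau_x(\mathcal E+\mathcal E^\dagger)\Big]_j-\Delta_c\sum_\pm a_\pm^\dagger a_\pm , \tag{1}
$$

where $\mathcal E=a_+e^{iz}+a_-e^{-iz}$ and $\tau_{x,z}$ are Pauli matrices. Photon loss is described by the Lindblad operators $\sqrt{2\kappa}\,a_\pm$, with $\kappa>0$. As $N\to\infty$ we keep fixed

$$
u=-U_0N,\qquad D=-\Delta_c-u,\qquad \Omega^2=D^2+\kappa^2,\qquad g=\frac{2N\eta^2D}{\Omega^2}. \tag{2}
$$

We assume $D>u\ge0$, so that the pump is red detuned for every atomic configuration. Reference [10] used $D=12$, $u=8$ and $\kappa=10$. Half filling corresponds to a ring of length $\pi N$, with $N$ even.

For each allowed momentum $k\in(-1,1]$, consider the plane waves of momentum $k+n$, $n\in\mathbb Z$, with spin down for even $n$ and spin up for odd $n$. We call this set *chain* $k$. The $N$ chains span the one-particle space.

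The light couples to the atoms only through $S=\tau_xe^{iz}$ and its adjoint, and $S$ shifts $n$ to $n+1$. The number of atoms in each chain is therefore conserved, even with photon loss. We write

$$
O_1=\tau_x\cos z=\frac{S+S^\dagger}{2},\qquad O_2=\tau_x\sin z=\frac{S-S^\dagger}{2i}.
$$

## III. Self-consistent mean-field method

We replace $a_\pm$ by $\alpha_\pm$ and put the atoms in the zero-temperature Fermi state of the resulting Hamiltonian. The total momentum of atoms and light changes at the rate $-2\kappa(|\alpha_+|^2-|\alpha_-|^2)$. Every stationary solution thus has $|\alpha_+|=|\alpha_-|$.

After a translation, $\alpha_+=\alpha_-=\alpha$ and $h=-2\eta\,\mathrm{Re}\,\alpha\ge0$. With $w=-U_0|\alpha|^2\ge0$, chain $k$ has, up to a constant, the Hamiltonian

$$
H_k=d_n-h(S+S^\dagger)-w(S^2+S^{\dagger2}),\qquad d_n=(k+n)^2-(-1)^n\frac\delta2 . \tag{3}
$$

Denote its eigenstates by $|l\rangle$ and its eigenvalues by $\epsilon_l(k)$, and put $\omega_l=\epsilon_l-\epsilon_0$. For $h>0$ the Perron–Frobenius theorem gives a unique ground state $\psi$, with all $\psi_n>0$.

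Appendix A shows that the two lowest bands never overlap. The Fermi state therefore has one atom in the ground state of each chain. Brackets denote expectation values in $\psi$, and a bar denotes the average over $k$. The spin and density order parameters are

$$
\theta=\overline{\theta_k},\qquad\theta_k=\langle O_1\rangle=\sum_n\psi_n\psi_{n+1},\qquad b=\overline{\sum_n\psi_n\psi_{n+2}}. \tag{4}
$$

The stationary field obeys $(D-ub-i\kappa)\alpha=-N\eta\theta$. With $f(x)=x/(x^2+\kappa^2)$, this gives

$$
h=g\theta\,\frac{f(D-ub)}{f(D)},\qquad w=\frac{u\,h\theta}{2(D-ub)}. \tag{5}
$$

We call a solution *ordered* if $h>0$. If $h=0$, then $\theta=\alpha=0$ and the state is normal.

For fluctuations we use the modes $a_1=-(a_++a_-)/\sqrt2$ and $a_2=-i(a_+-a_-)/\sqrt2$, measured from their mean values. Let $X_\mu=a_\mu+a_\mu^\dagger$ and $\lambda=\sqrt{2N}\eta$. For a one-atom operator $J$, let $\Phi(J)=N^{-1/2}\sum_k(J_k-\langle J\rangle_k)$. If $u=0$, or if the state is normal, the linearized equations are

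$$
\begin{aligned}
\dot a_\mu&=-(\kappa+iD)a_\mu+i\lambda\Phi(O_\mu)+\sqrt{2\kappa}\,a_\mu^{\rm in},\\
\Phi(J)(t)&=\Phi_0(J)(t)+\lambda\sum_\mu\int_0^t\overline{\langle i[J(t-t'),O_\mu]\rangle}\,X_\mu(t')\,dt' .
\end{aligned} \tag{6}
$$

Here $\Phi_0(J)(t)$ and $J(t)$ evolve with $H_k$, and $a_\mu^{\rm in}$ is vacuum noise. Reflection symmetry decouples $\mu=1$ from $\mu=2$. A mode proportional to $e^{st}$ satisfies

$$
s^2+2\kappa s+\Omega^2[1-g\chi_\mu(s)]=0,\qquad
\chi_\mu(s)=\overline{\sum_{l\ge1}\frac{4\omega_l|\langle l|O_\mu|0\rangle|^2}{s^2+\omega_l^2}}. \tag{7}
$$

There is a growing mode if and only if $g\chi_\mu(0)>1$. If this inequality holds, the left side changes sign on the positive real axis. If it fails, divide Eq. (7) by $s$. The result is $s+2\kappa$ plus a nonnegative combination of $1/s$ and terms $s/(s^2+\omega_l^2)$. Its real part is positive for $\mathrm{Re}\,s>0$.

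## IV. Superradiant phase transition

### A. Phase diagram

**Result 1.** Let $D>u\ge0$.

(a) For $|\delta|\le1$ and every $g>0$, the normal state is unstable and an ordered solution exists. As $g\to0$, all ordered solutions satisfy

$$
h\sim 2\sqrt{1-\delta^2}\;e^{-1/g}\quad(|\delta|<1),\qquad h\sim4\sqrt2\,e^{-2/g}\quad(|\delta|=1). \tag{8}
$$

(b) For $|\delta|>1$, the normal state becomes unstable at

$$
g_c=\frac{2}{\ln[(|\delta|+3)/(|\delta|-1)]}. \tag{9}
$$

Ordered solutions exist for every $g\ge g_c$, and their amplitudes $h$ are bounded below by a positive constant. Solutions of arbitrarily small amplitude exist, but only at $g<g_c$. The onset of order is therefore discontinuous.

**Result 2.** Let $u=0$ and $|\delta|\le1$. For every $g>0$ there is exactly one ordered solution up to translations, and it has no growing mode. Its amplitude $h(g)$ is analytic and strictly increasing, and $\theta\to1$ as $g\to\infty$.

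### B. Transition threshold

Exchanging the spins reverses $\delta$, so we take $\delta\ge0$. At half filling the Fermi momenta satisfy $k_\uparrow+k_\downarrow=1$. For $\delta\le1$ they also satisfy $k_\downarrow^2-k_\uparrow^2=\delta$, so $k_{\downarrow,\uparrow}=(1\pm\delta)/2$. A Raman transition then connects the Fermi points $(k_\downarrow,\downarrow)$ and $(-k_\uparrow,\uparrow)$ exactly, whatever the polarization.

In terms of the occupations $n_\sigma(p)$, the normal-state value of $\chi_\mu(0)$ is

$$
\chi_0=\int dp\,\frac{n_\downarrow(p)-n_\uparrow(p-1)}{1+\delta-2p}=
\begin{cases}\infty,&\delta\le1,\\[2pt] \frac12\ln\frac{\delta+3}{\delta-1},&\delta>1.\end{cases} \tag{10}
$$

Together with Eq. (7), this proves the statements about the normal state.

We next show that an ordered solution exists whenever $g\chi_0>1$. The right sides of Eq. (5) define a continuous map of the pair $(h,w/h)$. The new $h$ is positive and bounded, and the new ratio lies in $[0,u/(2D-2u)]$.

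As $h,w\to0$, nondegenerate perturbation theory applies for almost every $k$. Hence $b\to0$, and Fatou's lemma gives $\liminf\theta/h\ge\chi_0$. The map therefore increases all sufficiently small $h$. On the remaining compact range, the new $h$ has a positive minimum. Some closed rectangle with $h>0$ is thus mapped into itself, and Brouwer's theorem gives a solution.

For $\delta\le1$ and $w=O(h\theta)$, Appendix B gives $b=O(h\ln\frac1h)$ and

$$
\frac\theta h=\ln\frac{2\sqrt{1-\delta^2}}{h}+o(1)\quad(\delta<1),\qquad
\frac\theta h=\frac12\ln\frac{4\sqrt2}{h}+o(1)\quad(\delta=1). \tag{11}
$$

Equation (5) implies $h=O(g)$ and $1/g=(\theta/h)[1+O(b)]$. This proves Eq. (8).

For $\delta>1$ the same appendix gives

$$
b=\frac12\Big(w+\frac{h^2}{\delta-1}\Big)\ln\frac1h+O(h^2),\qquad
\frac\theta h=\chi_0+\frac{2b}{\delta-1}+O(h^2), \tag{12}
$$

with $w=O(h^2)$. Every solution of small amplitude therefore obeys

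$$
\frac{g_c}{g}=1+b\left[\frac{2}{(\delta-1)\chi_0}-u\frac{f'(D)}{f(D)}\right]+O(h^2). \tag{13}
$$

The first term in the bracket exceeds 1, because $\ln(1+x)<x$. The second satisfies $uf'(D)/f(D)\le u/D<1$. The bracket is thus positive, and the logarithm in $b$ forces $g<g_c$.

Such solutions exist for each small $h$. The intermediate value theorem solves the second equation in (5) for $w$, and the first then fixes $g$. All solutions with $g\ge g_c$ stay away from $h=0$, so compactness also gives one at $g=g_c$. This completes the proof of Result 1.

For comparison with Ref. [10], the standard low-temperature evaluation of the integral (10) gives $\chi_0\simeq\ln[2e^{\gamma_E}(1-\delta^2)/\pi k_BT]$ for $|\delta|<1$, where $\gamma_E$ is Euler's constant. At $T>0$ the threshold therefore rises with $\delta$ even though nesting remains exact.

### C. Self-organization

The Fourier coefficients of the density and of $S_x(z)$ are proportional to $\overline{\sum_n\psi_n\psi_{n+l}}>0$, with $l$ even and odd respectively. In every ordered solution the density thus peaks at $z\in\pi\mathbb Z$, where $S_x$ takes its extreme values with alternating sign. The order is antiferromagnetic.

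To prove Result 2, we set $w=0$ and show that $\theta_k/h$ decreases strictly in each chain. Convexity in the squared amplitude is a known route to uniqueness in particle-hole-symmetric lattice models [14]. That symmetry is absent here, and we use log-concavity instead.

The second difference of $d_n$ is $2+2(-1)^n\delta$, so $d_n$ is convex precisely when $|\delta|\le1$. In that case $\psi$ is log-concave, meaning that $\psi_{n+1}/\psi_n$ is nonincreasing. The argument is that of Brascamp and Lieb [15]; see Ref. [16] for a related discrete result. Multiplication by $e^{-td_n}$ preserves log-concavity. So do $e^{thS}$ and $e^{thS^\dagger}$, which are convolutions with Poisson sequences, because a convolution of log-concave sequences is log-concave [17]. By Trotter's formula, $e^{-t(H_k-\epsilon_0)}$ preserves it too. Applying this operator to a single site and letting $t\to\infty$ gives a multiple of $\psi$.

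Let $G$ be the inverse of $H_k-\epsilon_0$ on the complement of $\psi$, with $G\psi=0$. Perturbation theory gives $\partial_h\theta_k=4\langle O_1GO_1\rangle$. The commutators

$$
[H_k,p]=2ihO_2,\qquad [p,[H_k,p]]=2hO_1 \tag{14}
$$

give $\theta_k/h=4\langle O_2GO_2\rangle$. With $\varphi=GS\psi$, the difference is

$$
\partial_h\theta_k-\frac{\theta_k}{h}=4\langle SGS\rangle=4\sum_n\psi_n^2\,\frac{\psi_{n+1}}{\psi_n}\,\frac{\varphi_n}{\psi_n}. \tag{15}
$$

Now multiply $(H_k-\epsilon_0)\varphi=(S-\theta_k)\psi$ by $\psi$ and sum over the sites $l\le n$:

$$
h(\psi_{n+1}\varphi_n-\psi_n\varphi_{n+1})=\sum_{l\le n}\psi_l^2\Big(\frac{\psi_{l-1}}{\psi_l}-\theta_k\Big). \tag{16}
$$

The last bracket is nondecreasing and nonconstant, and it has zero mean in the weights $\psi_l^2$. Every partial sum is therefore negative, so $\varphi_n/\psi_n$ is strictly increasing. This ratio also has zero mean, since $\varphi\perp\psi$. The sum in Eq. (15) is thus the covariance of a nonconstant nonincreasing sequence and a strictly increasing one, and it is negative.

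It follows that $\theta/h$ has a negative derivative and falls from $\infty$ to $0$. It is analytic because $\epsilon_0$ is simple. The equation $\theta/h=1/g$ then has one solution $h(g)$, which is analytic and increasing.

At this solution $g\chi_1(0)=g\,\partial_h\theta<1$ and $g\chi_2(0)=1$, so no mode grows. The equality corresponds to the Goldstone mode. Finally, a harmonic trial state gives $\epsilon_0\le-2h+O(\sqrt h)$ at large $h$, so $\theta_k\to1$ uniformly in $k$. This proves Result 2.

## V. Momentum correlations

We now take $u=\delta=0$. Let $P_\sigma$ be the total momentum of spin $\sigma$, and let $K_\sigma=\sum_pp^2n_\sigma(p)$. The opposite-spin correlation coefficient is

$$
\mathcal C_{\uparrow\downarrow}=\frac{\mathrm{Cov}(P_\uparrow,P_\downarrow)}{\sqrt{K_\uparrow K_\downarrow}} . \tag{17}
$$

This is the coefficient of Ref. [10], with the reduced density matrices normalized to the numbers of atoms and pairs. That normalization gives the equal-spin value $-1$ reported there for a Fermi sea. It allows values above 1.

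The covariance is of order $N$, and so is the contribution of Gaussian cavity fluctuations. Mean-field theory therefore does not determine Eq. (17), even as $N\to\infty$.

To state the result, introduce the measure

$$
d\nu(\omega)=\overline{\sum_{l\ge1}\frac{4|\langle l|p|0\rangle|^2}{\omega_l}\,\delta(\omega-\omega_l)}\;d\omega . \tag{18}
$$

Its moments are

$$
\int d\nu=1,\qquad\int\omega^2d\nu=4h\theta\equiv\omega_t^2,\qquad\int\omega^4d\nu=16h^2\,\overline{\langle\cos^2z\rangle}. \tag{19}
$$

The first follows because $\epsilon_0''(k)=2-8\sum_{l\ge1}|\langle l|p|0\rangle|^2/\omega_l$ averages to zero over the filled band. The other two follow from Eq. (14) and $[O_2,[H_k,O_2]]=2\cos^2z$. In a deep lattice $\omega_t$ is the trap frequency.

With $r=\omega_t^2/\Omega^2$, define

$$
M(s)=\int\frac{\omega^2\,d\nu}{s^2+\omega^2},\qquad B(s)=\frac{M}{r(s+2\kappa)+sM},\qquad A(s)=1-sB, \tag{20}
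$$

$$
K=\overline{\langle p^2\rangle},\qquad V_-=K-\overline{\langle p\tau_z\rangle^2}. \tag{21}
$$

Values at $s=i\omega$ are limits from $\mathrm{Re}\,s>0$.

**Result 3.** Start from the ordered mean-field state, with coherent cavity fields, and evolve it with the full master equation. The limit $\mathcal C_\infty=\lim_{t\to\infty}\lim_{N\to\infty}\mathcal C_{\uparrow\downarrow}$ exists and equals

$$
\mathcal C_\infty=\frac{\Omega^2+\omega_t^2-\mathcal R}{16DK}-\frac{V_-}{2K},\qquad
\mathcal R=\int\big[(\omega-D)^2+\kappa^2\big]|A(i\omega)|^2d\nu . \tag{22}
$$

The ratio $\mathcal R/(\Omega^2+\omega_t^2)$ tends to zero as $g\to0$ and as $g\to\infty$. It also tends to zero as $\kappa\to\infty$, uniformly in $g$ and $D$. For every $D,\kappa>0$,

$$
\mathcal C_\infty\to\frac{3(D^2+\kappa^2)}{4D}\quad(g\to0),\qquad
\mathcal C_\infty\sim\frac{\sqrt g}{2D}\quad(g\to\infty). \tag{23}
$$

In the fast-cavity limit $\kappa\to\infty$ at fixed $\kappa/D$,

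$$
\inf_{g>0}\mathcal C_\infty\to\frac12\Big(\sqrt{1+\kappa^2/D^2}-1\Big). \tag{24}
$$

In a sufficiently fast cavity the correlation is thus positive at every pump strength. Since $\sqrt g\propto\eta$, it grows linearly at strong pump. The mean-field value, which vanishes in both limits of Eq. (23), is only the value at $t=0$.

To derive Eq. (22), put $\Pi_\pm=(P_\uparrow\pm P_\downarrow)/\sqrt N$, so that

$$
\mathcal C_{\uparrow\downarrow}=\frac{\mathrm{Var}\,\Pi_+-\mathrm{Var}\,\Pi_-}{2K}
$$

as $N\to\infty$. Appendix C shows that Eq. (6) gives both variances exactly in this limit.

The spin flip $\tau_x$ leaves the filled band and the $O_\mu$ invariant, and it reverses $p\tau_z$. The response kernel of $\Pi_-=\Phi(p\tau_z)$ therefore vanishes, and its variance remains $V_-$.

For $\Pi\equiv\Pi_+=\Phi(p)$, introduce the scaled lattice displacement $y=\lambda X_2/2h$. Let $\Pi_0=\Phi_0(p)$, and let hats denote Laplace transforms. Equations (6) and (14) give $\dot\Pi=2h[\theta y-\Phi(O_2)]$. We use this relation and $h=g\theta$ to eliminate $\Phi(O_2)$ from the cavity equation. The atomic and cavity equations become

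$$
\hat\Pi=\hat\Pi_0+\frac s2M\hat y,\qquad
\frac r2\,s(s+2\kappa)\hat y+s\hat\Pi-\Pi(0)=\sqrt{\frac{r}{4D}}\;\hat\zeta . \tag{25}
$$

Here $\hat\zeta=(s+\kappa)\hat{\mathcal X}+D\hat{\mathcal Y}$, where $\hat{\mathcal X}=X_2(0)+\sqrt{2\kappa}\hat X_2^{\rm in}$ and $\hat{\mathcal Y}$ is defined likewise from $Y_2=-i(a_2-a_2^\dagger)$. The solution is

$$
\hat\Pi=A\hat\Pi_0+B\Big[\Pi(0)+\sqrt{r/4D}\;\hat\zeta\Big]. \tag{26}
$$

Atomic and optical noise are independent. Appendix D shows that the transients decay and that $\mathrm{Var}\,\Pi\to V_+$, where

$$
4V_+=\int\omega\,d\nu_a+\int\frac{\omega^2+\Omega^2}{2D}\,d\nu_c . \tag{27}
$$

The two measures on $\omega>0$ are $d\nu_a=|A|^2d\nu$ and $d\nu_c=(4\kappa r/\pi)|B|^2d\omega$.

Their sum $\tilde\nu=\nu_a+\nu_c$ obeys simple sum rules. To find them, consider

$$
Z(s)=\Big[\frac1{r(s+2\kappa)}+\frac1{sM}\Big]^{-1}=sMA=r(s+2\kappa)sB .
$$

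For $\mathrm{Re}\,s>0$ both terms in the bracket have positive real part. Hence

$$
\mathrm{Re}\,Z=r(2\kappa+\mathrm{Re}\,s)|sB|^2+|A|^2\,\mathrm{Re}(sM)>0,\qquad |Z|\le\frac{r|s+2\kappa|^2}{2\kappa}. \tag{28}
$$

The function $Z$ therefore has a Herglotz representation, and the bound excludes a singular part of its measure. On the imaginary axis, $(2/\pi)\mathrm{Re}\,Z\,d\omega=\omega^2d\tilde\nu$. Since $Z\to0$ for real $s\to\infty$,

$$
Z(s)=\int\frac{s\,\omega^2}{s^2+\omega^2}\,d\tilde\nu .
$$

Comparing both sides for real $s\to0$ and $s\to\infty$ gives

$$
\int d\tilde\nu=1,\qquad\int\omega^2d\tilde\nu=\omega_t^2,\qquad\int\omega^4d\tilde\nu=\int\omega^4d\nu+\omega_t^2\Omega^2 . \tag{29}
$$

Inserting $\nu_c=\tilde\nu-\nu_a$ into Eq. (27) yields $8DV_+=\Omega^2+\omega_t^2-\mathcal R$, which proves Eq. (22). The limits are evaluated in Appendix E.

Physically, photon loss gives random kicks to the sliding crystal, and both spin components share the resulting motion. At weak pump this single mode reaches the usual cavity-cooling temperature $\Omega^2/4D$ [18]. In a deep lattice, $V_+$ reduces to the known variance of one optomechanical oscillator [19]. The term $\mathcal R$ accounts for the particle-hole continuum.

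## VI. Conclusion and Outlook

At zero temperature, the splitting $|\delta|=\omega_r$ separates threshold-free antiferromagnetic order from a discontinuous transition. This holds for all $D>u\ge0$, including the cavity parameters of Ref. [10]. Without the dispersive lattice, the threshold-free state is unique and linearly stable. At $\delta=0$, cavity noise sustains its opposite-spin correlations and makes them grow at strong pump.

Results 2 and 3 remain open for $u>0$, where the atoms couple to both field quadratures. Result 3 also remains to be extended to $\delta\ne0$.

Because $N\to\infty$ is taken first, Result 3 describes the plateau that precedes the slow heating of a finite gas. At weak pump the plateau is approached at the small rate $\simeq2\kappa r$, so observing it requires many atoms. Contact interactions break the conservation of the chain occupations and need a different approach.

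## Appendix A: Separation of the bands

We first show that both $\epsilon_0(0)$ and $\epsilon_0(1)$ are at most $\min\{\epsilon_1(0),\epsilon_1(1)\}$. Chains $0$ and $1$ consist of the spinors with $\psi(z+\pi)=\mp\tau_z\psi(z)$. In either chain, choose the two lowest eigenfunctions to have definite parity.

If one of them is odd, it vanishes at $z=0$. If both are even, the boundary condition makes the same spin component of both vanish at $\pi/2$, and a linear combination vanishes there entirely. In either case we obtain a spinor of energy at most $\epsilon_1$ with zeros spaced by $\pi$. Reversing its sign on alternate intervals gives a trial state of the same energy in the other chain. This proves the claim.

At fixed energy $E$, the Schrödinger equation has four independent solutions. Bloch waves come in pairs $\pm k$, so $\epsilon_l(k)=E$ holds for at most two pairs $(l,k)$ with $0<k<1$.

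Suppose that $\min\epsilon_1<E<\max\epsilon_0$, with $E$ different from the endpoint values. Both bands then attain $E$. By the claim, either both endpoints of $\epsilon_0$ lie below $E$, or both endpoints of $\epsilon_1$ lie above it. The band concerned attains $E$ twice, giving three pairs in total. This contradiction proves $\max\epsilon_0\le\min\epsilon_1$.

## Appendix B: Small-amplitude expansions

By reflection symmetry we average over $0\le k\le1$. Throughout, $h\to0$ and $0\le w\le Ch\theta\le Ch$.

**Case $0\le\delta\le1$.** Let $x=k_\downarrow-k$. Retain the sites $\{0,-1\}$ if $\delta<1$, and $\{0,-1,-2\}$ if $\delta=1$. All other $d_n$ exceed $\min_nd_n$ by a positive constant independent of $k$. Their amplitudes are $O(h)$, and eliminating them adds $O(h^2)$ to the retained block.

At $w=0$ the lowest eigenvalue of the bare block is $-\sqrt{x^2+h^2}$ for $\delta<1$ and $-\sqrt{4x^2+2h^2}$ for $\delta=1$, up to terms independent of $h$. Its gap is at least $\sqrt{x^2+h^2}$. On the block, $\psi$ therefore differs from the bare ground state by $O[(w+h^2)/\sqrt{x^2+h^2}]$. This error integrates to $O[(w+h^2)\ln\frac1h]$.

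The bare block contributes to $\theta$ the amount

$$
\int_0^1\frac{h\,dk}{2\sqrt{x^2+h^2}}=h\ln\frac{\sqrt{1-\delta^2}}{h}+o(h)\qquad(\delta<1),
$$

$$
\int_0^1\frac{h\,dk}{\sqrt{4x^2+2h^2}}=\frac h2\ln\frac{2\sqrt2}{h}+o(h)\qquad(\delta=1).
$$

It contributes $O(h)$ to $b$, and terms involving other sites contribute $O(h)$ to both. Hence $\theta,b=O(h\ln\frac1h)$. This implies $w=O(h^2\ln\frac1h)$, so the integrated error is $o(h)$.

The bonds leaving the block contribute $h$ times a bounded function of $k$. By first-order perturbation theory, this function tends to $1/(2k_\downarrow+2k)$ for $k<k_\downarrow$ and to $1/(4-2k_\downarrow-2k)$ for $k>k_\downarrow$. Each interval gives $\frac h2\ln2$, and the second is absent when $\delta=1$. The remaining bonds give $O(h^2)$. The sum is Eq. (11).

**Case $\delta>1$.** All odd sites now lie at least $\delta-1$ above $d_0$. Their amplitudes are $O(h)$, so $\theta=O(h)$, $w=O(h^2)$ and $\epsilon_0=d_0+O(h^2)$. For odd $n$,

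$$
\psi_n=\frac{h(\psi_{n-1}+\psi_{n+1})}{d_n-d_0}+O(h^3).
$$

Even sites other than $0$ and $-2$ have amplitudes $O(h^2)$. Put $x=1-k$ and eliminate all sites except these two. The resulting block has the splitting $4x+O(h^2)$ and the off-diagonal element $-v$, where

$$
v=w+\frac{h^2}{\delta-1+2x}+O(h^4).
$$

For $x$ larger than a suitable multiple of $h^2$, this gives $\psi_0\psi_{-2}=(v/4x)[1+O(h^2/x)]$ and $\psi_{-2}=O(h^2/x)$. Smaller $x$ contribute $O(h^2)$ to the integrals. Integration yields the expression for $b$ in Eq. (12), together with $\overline{\psi_{-2}^2}=O(h^2)$. Finally,

$$
\frac{\theta_k}{h}=\frac{\psi_0^2}{d_1-d_0}+\frac{(\psi_0+\psi_{-2})^2}{d_{-1}-d_0}+\frac{\psi_{-2}^2}{d_{-3}-d_0}+O(h^2).
$$

The terms in $\psi_0^2$ integrate to $\chi_0+O(h^2)$, and the cross term integrates to $2b/(\delta-1)+O(h^2)$. This proves Eq. (12).

## Appendix C: Heisenberg equations at large atom number

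We use fluctuation operators [20] and an excitation-number estimate of the kind used in Ref. [21]. With one atom per chain, the atomic Hilbert space is a tensor product over $k$. After displacing the field, the Hamiltonian is

$$
\sum_k(H_k-\epsilon_0)+D\sum_\mu a_\mu^\dagger a_\mu-\lambda\sum_\mu X_\mu\Phi(O_\mu).
$$

Replacing the sum over $k$ by an integral in Eq. (5) leaves an extra term $O(N^{-1/2})X_1$, which does not affect the estimates below.

Let $Q_k$ project onto the excited states of chain $k$, and put $\mathcal N=1+\sum_\mu a_\mu^\dagger a_\mu+\sum_kQ_k$. Initially $\mathcal N=1$. In this appendix, $\langle\cdot\rangle_t$ denotes the full expectation value at time $t$.

For bounded $J$, the parts of $\Phi(J)$ that raise, lower and conserve $\mathcal N$ are each bounded by $C\|J\|\mathcal N^{1/2}$. For the last part this uses $\sum_kQ_k\le N$. The coupling thus changes $\mathcal N$ by at most 2 and is bounded by $C\mathcal N$, while loss only lowers $\mathcal N$. Gronwall's inequality gives $\langle\mathcal N^3\rangle_t\le e^{Ct}$, uniformly in $N$.

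The cavity equation in (6) is exact. Duhamel's formula gives the atomic equation, but with the operator $N^{-1}\sum_ki[J(t-t'),O_\mu]_k$, taken at time $t'$, in place of its initial mean. The extra term is $N^{-1/2}X_\mu\Phi(i[J(t-t'),O_\mu])$. Its norm on the state is at most $CN^{-1/2}\langle\mathcal N^2\rangle_{t'}^{1/2}$. The kernels are bounded, so a second use of Gronwall's inequality shows that the solution of Eq. (6) is accurate to $O(N^{-1/2})$ at fixed $t$.

It remains to treat the unbounded operators $J=p$ and $J=p\tau_z$. Their equations of motion give

$$
\partial_t\langle p_k^4\rangle_t\le C\langle1+p_k^4+X_1^4+X_2^4\rangle_t ,
$$

so $\langle p_k^4\rangle_t$ is bounded uniformly in $N$ and $k$. Split $J_k-\langle J\rangle_k$ into a bounded rank-two operator and $R_k=Q_k(J_k-\langle J\rangle_k)Q_k$. The rank-two part has the same free correlations and response kernel as $J$. For the rest, the Cauchy–Schwarz inequality gives

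$$
\frac1N\Big\langle\Big(\sum_kR_k\Big)^2\Big\rangle_t\le\frac1N\sum_k\langle\mathcal NR_k^2\rangle_t\le\frac1N\langle\mathcal N^3\rangle_t^{1/2}\Big(\sum_k\langle R_k^4\rangle_t\Big)^{1/2}=O(N^{-1/2}).
$$

The fourth-moment bound and $N^{-1}\sum_k\langle Q_k\rangle_t\to0$ also imply $K_\sigma/N\to K/2$.

## Appendix D: Long-time limit

At $\delta=w=0$, $H_k$ is the Mathieu operator $-\partial_z^2-2h\cos z$ at Bloch number $k$. Its eigenvalues satisfy $\mathcal D(\epsilon_l)=2\cos2\pi k$, where the discriminant $\mathcal D(E)$ is entire and diverges as $E\to-\infty$.

If $\omega_l(k)$ were constant on an interval, $\mathcal D$ would be periodic, which is impossible. Since $\omega_l$ is piecewise analytic, $\nu$ is absolutely continuous. It is supported on $\omega\ge\omega_g=\min_k\omega_1>0$.

Equation (28) bounds $2\kappa r|sB|^2$ by $\mathrm{Re}\,Z$, whose integral along any vertical line in the right half-plane is $\pi\omega_t^2$. Also, $|B|\le|M|/2\kappa r$ is bounded near $s=0$. Thus $B$ lies in the Hardy space $H^2$ and is the Laplace transform of a real function $\beta(t)$.

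By Eq. (29), $(1+\omega^2)B(i\omega)$ is square integrable. Hence $\beta$ and $\dot\beta$ are continuous and vanish at $t=0$ and as $t\to\infty$. The terms of Eq. (26) that contain $\Pi(0)$, $X_2(0)$ or $Y_2(0)$ therefore decay. The input noise contributes the variance

$$
\frac{r\kappa}{2D}\int_0^t\big[(\dot\beta+\kappa\beta)^2+D^2\beta^2\big]dt' .
$$

By Plancherel's theorem, this tends to the $\nu_c$ contribution in Eq. (27).

The term $A\hat\Pi_0$ contributes $\frac14\int\omega|A_t|^2d\nu$, where $A_t(\omega)=1-\int_0^t\dot\beta(t')e^{-i\omega t'}dt'$. Let $\gamma(t)=\int\omega^2\cos\omega t\,d\nu$. The identity $sMA=r(s+2\kappa)sB$ reads $\gamma-\gamma*\dot\beta=r(\ddot\beta+2\kappa\dot\beta)$. Therefore

$$
\frac{d}{dt}\int\omega^2|A_t|^2d\nu=-2r\dot\beta(\ddot\beta+2\kappa\dot\beta).
$$

Integrating in time and using Eq. (29), we find

$$
\int\omega^2|A_t|^2d\nu\;\to\;\omega_t^2-\int\omega^2d\nu_c=\int\omega^2|A|^2d\nu .
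$$

Moreover, $A_t-A\to0$ in $L^2(d\omega)$, and hence in $\nu$-measure. Scheffé's lemma then gives $|A_t|^2\to|A|^2$ in $L^1(\omega^2d\nu)$. Since $\omega\ge\omega_g$, the convergence also holds in $L^1(\omega\,d\nu)$. This proves Eq. (27).

## Appendix E: Dependence of the correlation on the pump strength

We use the following properties of the Mathieu spectrum [22]. As $h\to0$, $\omega_g\sim2h$. As $h\to\infty$ at fixed $l$, $\epsilon_l=-2h+(2l+1)\sqrt h+O(1)$, and the width of band $l$ is exponentially small in $\sqrt h$.

**The remainder $\mathcal R$.** All estimates here are uniform for $D>0$ and $\kappa\ge\kappa_0>0$. Let $W=\int d\nu_a\le1$, and let $\Sigma$ be the support of $\nu$. Equation (28) bounds the density of $\tilde\nu$, and Eq. (29) bounds its tail. For any $\Lambda>0$,

$$
W\le\frac{\omega_t^2}{\pi\kappa\Omega^2}\int_{\Sigma\cap[0,\Lambda]}\Big(1+\frac{4\kappa^2}{\omega^2}\Big)d\omega+\frac{\omega_t^2}{\Lambda^2}.
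$$

For $h$ in a bounded interval, choose $\Lambda=\Omega$ and use $\omega_g\ge ch$. This gives $W\le C\theta/\kappa$.

For large $h$, choose $\Lambda=L\omega_t$ with $L$ fixed. The integration region then consists of boundedly many exponentially short intervals, so $\limsup W\le L^{-2}$ for every $L$.

Together, these bounds show that $W\to0$ as $h\to0$, as $h\to\infty$, and uniformly in $h$ as $\kappa\to\infty$. Since $h\le C(1+\omega_t^2)$, Eqs. (19) and (29) give

$$
0\le\mathcal R\le W\Omega^2+\sqrt{W(16h^2+\omega_t^2\Omega^2)}\le C\sqrt W\,(\Omega^2+\omega_t^2).
$$

This proves the statement about $\mathcal R$ in Result 3.

**The quantities $K$ and $V_-$.** We have $K=\frac14\int\omega\,d\nu+\overline{\langle p\rangle^2}$. The derivative $\epsilon_0'=2\langle p\rangle$ vanishes at all multiples of $1/2$, and $\epsilon_0''\le2$. Hence $|\langle p\rangle|\le1/2$. Hölder's inequality and Eq. (19) then give

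$$
\theta\omega_t\le4K\le\omega_t+1 .
$$

As $h\to0$, almost every chain tends to a single plane wave with $|p|<1/2$. Thus $K\to1/12$ and $V_-\to0$.

For large $h$, write $2p\tau_z=\{1-O_1,p\tau_z\}+\{O_1,p\tau_z\}$. The last anticommutator has norm 1, so

$$
|\langle p\tau_z\rangle|\le\sqrt{2(1-\theta_k)\langle p^2\rangle}+\tfrac12 .
$$

It follows that $V_-\sim K\sim\omega_t/4$. With $\omega_t=2\theta\sqrt g$, Eq. (22) now gives both limits in Eq. (23). The same estimates show that the mean-field coefficient $(\frac14\int\omega\,d\nu-V_-)/2K$ vanishes in both limits.

Finally, $V_-\le K$. As $\kappa\to\infty$ we therefore have, uniformly in $g$,

$$
2\mathcal C_\infty+1\ge[1-o(1)]\frac{\Omega^2+\omega_t^2}{2D(\omega_t+1)}\ge[1-o(1)]\frac{\Omega/D}{1+2/\Omega}.
$$

The pump strength at which $\omega_t=\Omega$ attains this bound asymptotically. This proves Eq. (24).

## References

1. F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).
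2. J. Keeling, M. J. Bhaseen, and B. D. Simons, Phys. Rev. Lett. **112**, 143002 (2014).
3. F. Piazza and P. Strack, Phys. Rev. Lett. **112**, 143003 (2014).
4. Y. Chen, Z. Yu, and H. Zhai, Phys. Rev. Lett. **112**, 143004 (2014).
5. X. Zhang *et al.*, Science **373**, 1359 (2021).
6. V. Helson *et al.*, Nature **618**, 716 (2023).
7. F. Orsi *et al.*, arXiv:2603.08691.
8. W. Qin, Y.-H. Chen, and R. Liao, arXiv:2607.25267.
9. S. Sharma, F. Mivehvar, H. Ritsch, and T. Wasak, arXiv:2609.18800.
10. E. Colella, S. Ostermann, W. Niedenzu, F. Mivehvar, and H. Ritsch, New J. Phys. **21**, 043019 (2019); arXiv:1812.01098.
11. G. Grüner, Rev. Mod. Phys. **66**, 1 (1994).
12. W. Niedenzu, R. M. Sandner, C. Genes, and H. Ritsch, J. Phys. B **45**, 245501 (2012).
13. Z. Yu, D. Xiang, X. Zhang, and H. Zhang, arXiv:2608.27387.
14. V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).
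15. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
16. A. Braida, E. Bermot, and S. Apers, arXiv:2606.23614.
17. J. Keilson and H. Gerber, J. Am. Stat. Assoc. **66**, 386 (1971).
18. S. Schütz and G. Morigi, Phys. Rev. Lett. **113**, 203002 (2014).
19. C. Genes, D. Vitali, P. Tombesi, S. Gigan, and M. Aspelmeyer, Phys. Rev. A **77**, 033804 (2008).
20. K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973).
21. I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).
22. *NIST Digital Library of Mathematical Functions*, §§28.6 and 28.8.
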